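# The analytic Szegő kernel from a Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Deleporte's theorem that the Szegő kernel of a strongly pseudoconvex domain with real-analytic boundary is given, modulo a real-analytic function, by the Boutet de Monvel–Sjöstrand integral with an analytic amplitude. The Cauchy–Fantappiè formula turns the reproducing property into a Volterra equation near an interior point. After a dilation, a Neumann series solves this equation, and analytic continuation carries the solution to the boundary. No microlocal analysis is used.

## 1. Introduction

Let $\Omega$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a complex manifold $Y$ of dimension $n\ge2$. Let $X=\partial\Omega$, let $\rho$ be a defining function, negative in $\Omega$, and let $d\sigma$ be a smooth positive density on $X$. The Szegő projector $\mathsf S$ is the orthogonal projection of $L^2(X,d\sigma)$ onto the Hardy space $H=\ker\bar\partial_b$.

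The reproducing kernel $S(z,w)=\overline{S(w,z)}$ of $H$ is *sesquiholomorphic* on $\Omega\times\Omega$, that is, holomorphic in $(z,\bar w)$. Call $p\in X$ an *analytic point* if $\rho$ and $d\sigma$ are real-analytic near $p$. Near $(p,p)$ there is then a unique sesquiholomorphic function $\Psi$ with $\Psi(z,z)=-\rho(z)$.

**Theorem 1.** *Let $p,q\in X$ be analytic points.*

1. *If $p\ne q$, then $S$ extends sesquiholomorphically to a neighbourhood of $(p,q)$.*
2. *There are functions $A,B$, sesquiholomorphic in a neighbourhood of $(p,p)$, such that*
$$S=A\,\Psi^{-n}+B\log\Psi\qquad\text{on }\Omega\times\Omega\text{ near }(p,p).$$

The logarithm is the principal one. To see that it is defined, suppose first that $\rho$ is strongly plurisubharmonic. Taylor's formula gives
$$2\operatorname{Re}\Psi(z,w)\ge-\rho(z)-\rho(w)+c|z-w|^2 \tag{1}$$
near $(p,p)$, with $c>0$. Changing the defining function multiplies $\Psi$ by a sesquiholomorphic $u$ with $u(p,p)>0$. So $\Psi$ always avoids $(-\infty,0]$ on $\Omega\times\Omega$ near $(p,p)$. Moreover, statement 2 is unchanged if $\Psi$ is replaced by any such multiple $u\Psi$.

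**Theorem 2** ([D, Theorem 5.3]). *Suppose that $\rho$ and $d\sigma$ are real-analytic. Then the distribution kernel of $\mathsf S$ is real-analytic off the diagonal of $X\times X$.*

*Put $\psi=i\Psi$, and assume that $\operatorname{Im}\psi\ge0$ near that diagonal. Then on a neighbourhood of the diagonal there is a realisation $a$ of a formal analytic amplitude of degree $n-1$ such that*
$$\mathsf S(x,y)-\int_0^\infty e^{it\psi(x,y)}a(x,y;t)\,dt$$
*is real-analytic.*

The terminology is recalled in Section 6. The sign condition is what makes the integral meaningful. By (1), it holds for the strongly plurisubharmonic defining functions of [D]. As in [D], the phase is defined only near the diagonal, and the amplitude is constructed there.

### Previous results

For smooth boundaries, the singularities of the Bergman and Szegő kernels modulo smooth functions were found by Fefferman [F] and by Boutet de Monvel and Sjöstrand [BS].

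The analytic statement goes back to Kashiwara [Kas], who treated the Bergman kernel using microfunctions and quantized contact transformations. Kaneko's notes [Kan] develop that argument. Hirachi [Hi, Remark 3.2] refers to these notes for a proof that also applies to the Szegő kernel, whereas Deleporte describes them as incomplete.

Deleporte [D] proved Theorem 2 by building a calculus of analytic Fourier integral operators with complex phase. He conjugates $\bar\partial_b$ to a normal form, transports the Szegő kernel of a model, and glues the results using hyperfunctions.

The semiclassical counterpart, for powers of a positive line bundle, is due to Rouby, Sjöstrand and Vũ Ngọc [RSV] and to Deleporte [D2]. It has simpler proofs [Ch, DHS, HX], but it corresponds to boundaries with a circle symmetry. I know of no earlier proof for general boundaries other than the two microlocal approaches above.

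### What is new

The contribution is the proof. It also shows that analyticity is needed only near the points concerned, whereas [D] assumes it everywhere.

We show that, up to a constant factor and terms that extend across $X$,
$$P\,S(\cdot,w)=r(\cdot,w)^{-n}.$$
Here $r$ is a nonvanishing multiple of $\Psi$, and $P$ is a power series in the coordinates $z_j$ and the Volterra operators $\partial_j\partial_n^{-1}$. A dilation makes $P$ close to the identity. Each generator preserves the class of functions $Ar^{-n}+B\log r$, and the maximum principle lets us sum the Neumann series in this class.

The equation is needed only for $z$ near one *interior* point, so no singular integral has to be estimated. We use no stationary phase, symbol calculus, normal form for $\bar\partial_b$, or hypoellipticity theorem. We use no result of [D], [F] or [BS].

Several ingredients have a history. That the kernel is obtained by inverting a microdifferential operator is Kashiwara's idea; see also [Bo]. Comparison with a Cauchy–Fantappiè kernel goes back to Kerzman and Stein [KS]. The substitution (2) below is the Kuranishi trick, used for Bergman kernels in [BBS]. Realising $\partial_n^{-1}$ by integration from a hyperplane follows Bony and Schapira [BoS]. The norm in Section 3 is Nagumo's, as in Walter's proof of the Cauchy–Kovalevskaya theorem [W]. Lemma 3 is in the spirit of Hamada [Ha], and Lemma 6 is a classical argument of Hartogs.

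### Classical facts used

**(F1) Hardy space** [KR, St]. Let $\Phi_s$ be the flow of a smooth vector field pointing strictly into $\Omega$ along $X$. Then $H$ is the space of boundary values of those holomorphic $f$ on $\Omega$ for which $f\circ\Phi_s$ converges in $L^2(X)$ as $s\downarrow0$. Moreover $\|f\|_{L^2(\Omega)}\le C\|f\|_H$. In particular, $w\mapsto S(\cdot,w)$ is an antiholomorphic map from $\Omega$ to $H$.

**(F2) Cousin problem** [G], [GR, Chapters VIII–IX]. If two open sets cover a Stein space, every holomorphic function on their intersection is a difference of holomorphic functions on the two sets. A relatively compact strongly pseudoconvex domain becomes a Stein space when its compact analytic subsets of positive dimension are collapsed to finitely many points. (In $\mathbb C^n$ there is nothing to collapse.)

**(F3) Cauchy–Fantappiè forms** [R, Chapter IV]. For a smooth $\mathbb C^n$-valued function $v(y)$, put
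$$\omega(v)=c_n\sum_{j=1}^n(-1)^{j-1}v_j\,dv_1\wedge\dots\wedge\widehat{dv_j}\wedge\dots\wedge dv_n\wedge dy_1\wedge\dots\wedge dy_n .$$
Then $\omega(uv)=u^n\omega(v)$ for scalar functions $u$. If $v\cdot(y-z)=1$, where the dot product is bilinear, then $\omega(v)$ is closed. The constant $c_n$ is chosen so that, with $v^0=(\bar y-\bar z)/|y-z|^2$, the Bochner–Martinelli formula $g(z)=\int g\,\omega(v^0)$ holds for holomorphic $g$ and small spheres about $z$.

## 2. Coordinates

Fix an analytic point $p$. Write $z=(z',z_n)$, and give weight 1 to $z',\bar z'$ and weight 2 to $z_n,\bar z_n$. By strong pseudoconvexity there are holomorphic coordinates centred at $p$ in which
$$-\rho=2\operatorname{Re}z_n-|z'|^2+(\text{weight}\ge3).$$
The implicit function theorem gives $\Psi=ur$, where $u(0,0)=1$ and
$$r(z,w)=z_n-\phi(z',\bar w),\qquad \phi(z',\bar w)=z'\cdot\bar w'-\bar w_n+(\text{weight}\ge3).$$

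With a parameter $\zeta\in\mathbb C^{n-1}$, define
$$\xi(\zeta,y)=\int_0^1(\nabla_{z'}\phi)\big(y'+s(\zeta-y'),\bar y\big)\,ds,\qquad L(\zeta,z,y)=z_n-y_n-\xi(\zeta,y)\cdot(z'-y'). \tag{2}$$
Since $y_n=\phi(y',\bar y)$ on $X$,
$$L(z',z,y)=r(z,y)\qquad(y\in X). \tag{3}$$

Let $\mu_\zeta=\omega\big((\xi,-1)\big)$. This form in $y$ is a nonzero constant times $d\xi_1\wedge\dots\wedge d\xi_{n-1}\wedge dy_1\wedge\dots\wedge dy_n$.

Replacing $\bar y$ by an independent variable $\eta$ gives the complexification $X^{\mathbb C}=\{y_n=\phi(y',\eta)\}$ of $X$. It has coordinates $(y,\eta')$ near $0$. To first order we have $\eta_n=-y_n$ and $\xi=\eta'+c\,\eta_n$, with $c$ a constant vector. So $(\zeta,y,\xi)$ are holomorphic coordinates on $\mathbb C^{n-1}\times X^{\mathbb C}$ near $0$. Regarding $d\sigma$ as a real-analytic form of top degree, we can therefore write
$$d\sigma=\kappa\,b(\zeta,y,\xi)\,\mu_\zeta\quad\text{on }X,\qquad b=\sum b_{\alpha\beta\gamma}\,\zeta^\alpha y^\beta\xi^\gamma , \tag{4}$$
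where $\kappa\ne0$ is a constant, $b$ is a convergent power series, and $b(0)=1$.

**Dilation.** Pass to new coordinates $z$ in which the old ones are $(\varepsilon z',\varepsilon^2z_n)$. Divide $r,\phi,L$ by $\varepsilon^2$, and $\zeta,\xi$ by $\varepsilon$, keeping the same notation. Formulas (2)–(4) still hold, with a new $\kappa$ and with $b$ replaced by $b(\varepsilon\zeta,\varepsilon y',\varepsilon^2y_n,\varepsilon\xi)$. Thus for every fixed $\Lambda$,
$$\sum_{(\alpha,\beta,\gamma)\ne0}|b_{\alpha\beta\gamma}|\,\Lambda^{|\alpha|+|\beta|+|\gamma|}\longrightarrow0\qquad(\varepsilon\to0). \tag{5}$$

On bounded sets, $\Omega$ tends to $\Omega_0=\{2\operatorname{Re}y_n>|y'|^2\}$, $\xi$ tends to $\bar y'$, and $r$ tends to
$$r_0(z,y)=z_n+\bar y_n-z'\cdot\bar y'.$$
The limit of $L$ equals $r_0(z,y)$ when $y\in\partial\Omega_0$.

**Fixed sets.** Put $\ell=e^{17}$, $z^*=(0,1)$, and
$$D=\{|z'|\le1,\ |z_n-1|\le\tfrac14\},\qquad \Delta=\{|z'|\le1,\ |z_n|\le\ell\},$$
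$$\Delta_0=\{|z'|<\tfrac23,\ |z_n|<\ell\},\qquad \Pi=\{|z'|<\tfrac14,\ |z_n|<2\}.$$
For $y\in\overline{\Omega_0}$ we have
$$\operatorname{Re}r_0(z,y)\ge\operatorname{Re}z_n-\tfrac12|z'|^2\ge\tfrac14\quad(z\in D),\qquad |r_0(z,y)|\ge|y_n|-\sqrt{2|y_n|}-\ell\quad(z\in\Delta).$$
Fix $M>2\ell$ so large that the last bound is positive when $y\in\overline{\Omega_0}$ and $|y|\ge M$. Let
$$U=\{|y|<2M\},\qquad \Sigma=(D\times\overline U)\cup\big(\Delta\times\{M\le|y|\le2M\}\big).$$
By compactness, for small $\varepsilon$, all $(z,y)\in\Sigma$ and all $|\zeta|\le1$,
$$r(z,y)\ne0\ \text{ if }y\in\overline\Omega,\qquad L(\zeta,z,y)\ne0\ \text{ if }y\in X,\qquad|\xi(\zeta,y)|\le3M. \tag{6}$$
For small $\varepsilon$ we also have $|\phi(z',0)|<1/\ell$ for $|z'|\le1$, and $\Omega$ contains both $D$ and the segment $\Gamma=\{(0,s):0<s\le1\}$.

From now on $\varepsilon$ is fixed and sufficiently small. We will use (5) only for values of $\Lambda$ depending on $n$ and $M$.

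## 3. The Volterra operator

On holomorphic germs at $z^*$, define
$$Jg(z)=\int_1^{z_n}g(z',s)\,ds,\qquad V_j=-\partial_{z_j}J\quad(1\le j<n),$$
and, with the coefficients of (4),
$$Pg=\sum b_{\alpha\beta\gamma}\,z'^\alpha\,V^\gamma(z^\beta g).$$
On functions of $(z,w)$, these operators act in $z$.

**Lemma 3.** *The operator $P$ is well defined and bijective on germs at $z^*$. Moreover:*

*(a) If $N\subset Y$ is open and $g$ is sesquiholomorphic on $\Delta_0\times N$, then $P^{-1}g$ extends sesquiholomorphically to $\Pi\times N$.*

*(b) If $N$ is a small ball about $0$, then $P^{-1}(r^{-n})=Ar^{-n}+B\log r$ near $\{z^*\}\times N$, with $A,B$ sesquiholomorphic on $\Pi\times N$.*

*Proof.* **Step 1: inversion.** Put $z_n=e^\tau$. For $0<\lambda\le\frac12$, let
$$\delta(z',\tau)=\lambda-|z'|-|\tau|/32,\qquad W_\lambda=\{\delta>0\}\subset\mathbb C^{n-1}\times\mathbb C .$$
On $W_\lambda$ we have $|\tau|<16$, so $z$ stays in a compact subset of $\Delta_0$. Let $\mathcal E_\lambda$ be the Banach space of holomorphic functions on $W_\lambda$ with $\|g\|=\sup\delta|g|<\infty$. The space of germs at $z^*$ is the union of the nested spaces $\mathcal E_\lambda$.

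Multiplication by any $z_j$ has norm at most $\ell$. Cauchy's inequality on a disc of radius $\delta/2$ gives $|\partial_{z_j}g|\le4\|g\|\delta^{-2}$ for $j<n$. Integrating along the segment from $0$ to $\tau$, with $dz_n=e^\tau d\tau$, we get
$$|V_jg|\le4\ell\|g\|\int_0^{|\tau|}\frac{ds}{(\lambda-|z'|-s/32)^2}\le\frac{128\,\ell\,\|g\|}{\delta}.$$
So $\|V_j\|\le128\ell$. By (5), the series for $P$ converges in norm and $\|P-1\|\le\frac12$ on every $\mathcal E_\lambda$.

Hence $P$ is bijective. By the Neumann series, $P^{-1}$ is the norm limit on $\mathcal E_{1/2}$ of a sequence $Q_k$ of noncommutative polynomials in the $z_j$ and $V_j$.

**Step 2: proof of (a).** The functions $Q_kg$ are sesquiholomorphic on $\Delta_0\times N$. They converge to $P^{-1}g$ locally uniformly on $W_{1/2}\times N$. The domain $W_{1/2}$ contains the compact set
$$|z'|\le\tfrac14,\qquad\operatorname{Re}\tau=\log2,\qquad|\operatorname{Im}\tau|\le2\pi, \tag{7}$$
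because $|\tau|<7$ there. So the $Q_kg$ converge uniformly for $|z'|\le\frac14$, $|z_n|=2$ and $w$ in compact sets. By the maximum principle in $z_n$, they converge locally uniformly on $\Pi\times N$.

**Step 3: proof of (b).** Choose $N$ so that $|\phi(z',\bar w)|<1/\ell$ for $|z'|\le1$ and $w\in N$. Then $r^{-n}$ and
$$\log r=\tau+\log(1-e^{-\tau}\phi)$$
are bounded and sesquiholomorphic on $W_{1/2}\times N$. In this step, call a function *regular* if it is sesquiholomorphic on $\Delta_0\times N$. Let $\mathcal C$ be the class of functions $Ar^{-n}+B\log r$ with $A,B$ regular.

This class is stable under multiplication by $z_j$. To see that it is stable under $V_j$, expand $A$ in $z_n$ about $z_n=\phi$:
$$Ar^{-n}=\sum_{m=1}^n c_m(z',w)\,r^{-m}+\text{regular}.$$
Let $\widetilde B$ be the primitive of $B$ in $z_n$ that vanishes at $z_n=\phi$, so that $\widetilde B/r$ is regular. Since $\partial_{z_n}r=1$,
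$$J(Ar^{-n}+B\log r)=\sum_{m=2}^n\frac{c_m}{1-m}\,r^{1-m}+(c_1+\widetilde B)\log r+\text{regular}.$$
The pole now has order at most $n-1$, so applying $\partial_{z_j}$ gives an element of $\mathcal C$.

It follows that $Q_k(r^{-n})=A_kr^{-n}+B_k\log r$ with $A_k,B_k$ regular. These functions converge uniformly on the set (7), uniformly for $w\in N$. The difference of their values at $\tau$ and $\tau-2\pi i$ is $2\pi iB_k$. Hence $B_k$, and then $A_k$, converge uniformly for $|z'|\le\frac14$ and $|z_n|=2$. By the maximum principle they converge on $\Pi\times N$, and their limits are the required $A$ and $B$. ∎

## 4. The equation for the Szegő kernel

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $\{|y|\le M\}$. For $f\in H$ and $z\in D$, put
$$Tf(z)=\int_X\chi(y)\,r(z,y)^{-n}f(y)\,d\sigma(y).$$
By (6), the kernel is bounded. We compute $T$ in two ways.

**Lemma 4.** *There is a bounded linear map $\mathcal R$ from $H$ to the bounded holomorphic functions on $\Delta_0$ such that $Tf=\kappa Pf+\mathcal Rf$ near $z^*$.*

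*Proof.* For $|\zeta|\le1$ and $z\in D$, set
$$I_{\beta\gamma}(\zeta,z)=\int_X\chi\,y^\beta f\,\xi^\gamma L^{-n}\mu_\zeta .$$
By (3), (4) and (5),
$$Tf(z)=\kappa\sum b_{\alpha\beta\gamma}\,z'^\alpha I_{\beta\gamma}(z',z). \tag{8}$$
We keep $\zeta$ independent of $z$ until the end of the proof. Constants $C$ may depend on $\varepsilon$, but not on $\beta$, $\gamma$ or $f$. By (6),
$$|I_{\beta\gamma}|\le C(3M)^{|\beta|+|\gamma|}\|f\|_H. \tag{9}$$

**The case $\gamma=0$.** Choose a smooth function $\theta(y)$ equal to $1$ near $X\cap\overline U$. By (6), we can take its support so close to $X$ that $L\ne0$ whenever $(z,y)\in\Sigma$, $y\in\operatorname{supp}\theta$ and $|\zeta|\le1$. Since $L=0$ at $y=z$, this support misses $D$. Put
$$v=\theta\,\frac{(\xi,-1)}{L}+(1-\theta)\,\frac{\bar y-\bar z}{|y-z|^2}.$$
Then $v\cdot(y-z)=1$, so $\omega(v)$ is closed. For $z\in D$, it equals $L^{-n}\mu_\zeta$ near $X\cap U$, and it equals the Bochner–Martinelli form near $y=z$.

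Apply Stokes' theorem to $\chi y^\beta f\,\omega(v)$ on $\Omega\cap U$ with a small ball about $z$ removed. This is legitimate by (F1): work on $\Phi_s(\Omega)$ and let $s\downarrow0$. We obtain
$$I_{\beta0}(\zeta,z)=z^\beta f(z)+E_\beta(\zeta,z),\qquad E_\beta=\int_\Omega y^\beta f\,d\chi\wedge\omega(v). \tag{10}$$

On the support of $d\chi$ we have $M\le|y|\le2M$. There $\omega(v)$ is real-analytic in $(\zeta,z)\in\{|\zeta|\le1\}\times\Delta$, uniformly in $y$. So $E_\beta$ is real-analytic on this larger set, and by (F1) it satisfies
$$|E_\beta|\le C(2M)^{|\beta|}\|f\|_H \tag{11}$$
there. By (10), $\bar\partial E_\beta=0$ when $z$ is in the interior of $D$. By the identity theorem, $E_\beta$ is holomorphic on the whole interior of $\{|\zeta|\le1\}\times\Delta$.

**General $\gamma$.** Let $k=|\gamma|$. Since $\partial_{z_n}L=1$ and $\partial_{z_j}L=-\xi_j$ for $j<n$,
$$\partial_{z_n}^kI_{\beta\gamma}=(-\partial_{z'})^\gamma I_{\beta0}.$$
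Taylor's formula at $z_n=1$, together with (10), gives
$$I_{\beta\gamma}-V^\gamma(z^\beta f)=J^k(-\partial_{z'})^\gamma E_\beta+\sum_{m<k}\frac{(z_n-1)^m}{m!}\,(\partial_{z_n}^mI_{\beta\gamma})(\zeta,z',1). \tag{12}$$
The right side is holomorphic for $|\zeta|<1$ and $z\in\Delta_0$.

We bound it there by Cauchy's inequalities. The first term is at most
$$\frac{(\ell+1)^k}{k!}\,\gamma!\,(3n)^k\sup|E_\beta|,$$
and $\gamma!\le k!$. The sum is at most $(4\ell+4)^k\sup_{z\in D}|I_{\beta\gamma}|$. By (9) and (11), the right side of (12) is therefore bounded by $C\Lambda^{|\beta|+|\gamma|}\|f\|_H$, where $\Lambda$ depends only on $n$ and $M$.

Now set $\zeta=z'$ and insert (12) into (8). The terms $V^\gamma(z^\beta f)$ give $\kappa Pf$. By (5), the remaining terms converge uniformly on $\Delta_0$ to a function bounded by $C\|f\|_H$. This function is $\mathcal Rf$. ∎

**Proposition 5.** *For $w\in\Omega$, the following identities hold between germs at $z^*$:*
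$$\kappa\,P\,S(\cdot,w)=\begin{cases}r(\cdot,w)^{-n}+g_1(\cdot,w),&w\in\Omega\cap U,\\ g_2(\cdot,w),&w\in\Omega\setminus\overline U.\end{cases}$$
*Here $g_1$ is sesquiholomorphic on $\Delta_0\times(\Omega\cap U)$, and $g_2$ on $\Delta_0\times(\Omega\setminus\overline U)$.*

*Proof.* Take a slightly larger strongly pseudoconvex domain $\Omega'\supset\overline\Omega$, and a convex open neighbourhood $\Delta'$ of $\Delta$. Cover $\Omega'$ by
$$U_1=\Omega'\cap U,\qquad U_2=\Omega'\setminus\{y\in U:|y|\le M\}.$$
By (6), if both enlargements are small, $r^{-n}$ is sesquiholomorphic on $\Delta'\times(U_1\cap U_2)$.

A fixed collar of $X$ carries a strongly plurisubharmonic defining function. By the maximum principle, the sets collapsed in (F2) miss this collar. So they miss $\overline U$ when $\varepsilon$ is small, and our cover descends to the Stein space. Apply (F2) to $\bar r^{\,-n}$, which is holomorphic in $(\bar z,w)$. We obtain
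$$r^{-n}=G_2-G_1,\qquad G_j\text{ sesquiholomorphic on }\Delta'\times U_j.$$

Define $G=r^{-n}+G_1$ for $w\in U_1$, and $G=G_2$ for $w\in U_2$. For $z\in D$, (6) shows that $\overline{G(z,\cdot)}$ is holomorphic near $\overline\Omega$, so it belongs to $H$. The reproducing property gives
$$\int_XG(z,y)S(y,w)\,d\sigma(y)=G(z,w),$$
and hence
$$T[S(\cdot,w)](z)=G(z,w)+\int_X\big(\chi(y)r(z,y)^{-n}-G(z,y)\big)S(y,w)\,d\sigma(y).$$
In the last integral the poles cancel: the bracket is bounded on $\Delta\times X$ and holomorphic in $z$. So this integral is sesquiholomorphic on $\Delta_0\times\Omega$. The same is true of $\mathcal R[S(\cdot,w)](z)$. Lemma 4 now gives the result. ∎

## 5. Proof of Theorem 1

Lemma 3 and Proposition 5 will continue $S$ across $X$ in the variable $z$. The next lemma handles the variable $w$.

**Lemma 6.** *Let $N_p,N_q$ be coordinate balls centred at $p,q\in X$, and let $h$ be sesquiholomorphic on $N_p\times(\Omega\cap N_q)$. If $h$ extends sesquiholomorphically near $(z^0,q)$ for one point $z^0\in N_p$, then it does so near $(p,q)$.*

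*Proof.* Take a small ball $\mathbb B\Subset N_q$ tangent to $X$ from inside, with $\overline{\mathbb B}\setminus\Omega=\{q\}$. After an affine change of $w$, it is the unit ball. Expand $h=\sum h_k(z,w)$, with $h_k$ a homogeneous polynomial of degree $k$ in $\bar w$. For $k\geq1$, the functions
$$u_k(z)=\frac1k\log\max_{|w|=1}|h_k(z,w)|$$
are plurisubharmonic or identically $-\infty$. By Cauchy's inequalities, $u_k\le o(1)$ uniformly on compact subsets of $N_p$.

By hypothesis, $h$ extends to a neighbourhood of $\{z^0\}\times\overline{\mathbb B}$. So for large $k$ we have $u_k\le-c<0$ on a small ball $\mathbb B_0\Subset N_p$ about $z^0$.

For $z$ near $p$, average $u_k$ over a ball centred at $z$ that contains $\mathbb B_0$ and lies in a fixed compact subset of $N_p$. The sub-mean inequality gives $u_k(z)\le-c'<0$ for large $k$, uniformly for such $z$. Thus the series converges for $z$ near $p$ and $|w|<e^{c'}$. Its sum extends $h$, because $\Omega$ meets small balls about $q$ in connected sets. ∎

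**Off the diagonal.** Let $q\ne p$, and take $\varepsilon$ so small that $q\notin\overline U$. Let $N_q$ be a small ball about $q$. By Proposition 5 and Lemma 3(a), there is a sesquiholomorphic $h$ on $\Pi\times(\Omega\cap N_q)$ with $S=h$ for $z$ near $z^*$.

Continue this identity in $z$ along the segment $\Gamma\subset\Omega\cap\Pi$. It then holds for $z\in\Omega\cap N_p$, where $N_p$ is a small ball about $p$. So $S$ extends to $N_p\times(\Omega\cap N_q)$.

Now exchange $p$ and $q$, and use $S(z,w)=\overline{S(w,z)}$. This shows that $S$ extends near $(z^0,q)$ for every $z^0\in\Omega$ close to $p$. Lemma 6 proves statement 1.

**On the diagonal.** By Proposition 5 and Lemma 3, there is a ball $N$ about $0$ such that, for $w\in\Omega\cap N$ and $z$ near $z^*$,
$$S=K+h,\qquad K=Ar^{-n}+B\log r. \tag{13}$$
Here $A,B$ are sesquiholomorphic on $\Pi\times N$, and $h$ on $\Pi\times(\Omega\cap N)$.

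Choose a ball $N_p\subset N\cap\Pi$ about $0$ so small that $\Omega\cap N_p$ is connected and $r$ avoids $(-\infty,0]$ on $(\Omega\cap N_p)^2$. Let $z^0=(0,s_0)\in N_p$ with $s_0>0$ small. For $0\le s\le1$,
$$r\big((0,s),z^0\big)=s+s_0+O(s_0^2)$$
has positive real part. So (13), with the principal logarithm, continues along $\Gamma\times\{z^0\}$ and holds on all of $(\Omega\cap N_p)^2$.

On this set, the symmetry of $S$ gives
$$h(z,w)=\overline{h(w,z)}+\overline{K(w,z)}-K(z,w).$$
Each term on the right is sesquiholomorphic near $(z^0,0)$. For the first, this is because $(0,z^0)$ lies in the domain of $h$. For the other two, it is because $r(0,z^0)$ and $r(z^0,0)=s_0$ have positive real part.

By Lemma 6, $h$ extends near $(0,0)$. Therefore
$$S=(A+hr^n)\,r^{-n}+B\log r,$$
with coefficients sesquiholomorphic near $(0,0)$. Since $\Psi=ur$ with $u(0,0)=1$, statement 2 follows. ∎

## 6. Proof of Theorem 2

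We recall the definitions from [D, Section 3.1]. A *formal analytic amplitude* of degree $d$ is a sequence $a_k(x,y)t^{d-k}$, where the $a_k$ are holomorphic on a fixed complex neighbourhood and satisfy $|a_k|\le C^{k+1}k!$ there. A *realisation* of it is a function $a$, smooth in $t>0$ and holomorphic on such a neighbourhood, satisfying
$$|\partial_t^ma|\le C^{m+1}m!\,t^{d-m}\quad(m\le t/C),\qquad\Big|a-\sum_{k<m}a_kt^{d-k}\Big|\le C^{m+1}m!\,t^{d-m}\quad(m\ge0). \tag{14}$$

**Gluing.** The germs $A,B$ in Theorem 1 are unique. Indeed, if $A\Psi^{-n}+B\log\Psi=0$, continuation around the smooth hypersurface $\{\Psi=0\}$ gives $B=0$, and then $A=0$. So these germs glue to sesquiholomorphic functions on a neighbourhood in $Y\times Y$ of the diagonal of $X$.

**The amplitude.** Let $\chi_0(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
$$a=\frac{A}{(n-1)!}\,t^{n-1}-B\,\frac{\chi_0(t)}{t}.$$
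This realises the formal amplitude of degree $n-1$ whose only nonzero coefficients are $a_0=A/(n-1)!$ and $a_n=-B$. The bounds (14) hold because $a$ equals its first term for $t\le1$, and equals the full formal sum for $t\ge2$.

For $\operatorname{Re}\Psi>0$,
$$\int_0^\infty e^{-t\Psi}t^{n-1}dt=(n-1)!\,\Psi^{-n},\qquad\int_0^\infty e^{-t\Psi}\chi_0(t)\frac{dt}t=-\log\Psi+F(\Psi).$$
The function $F$ is entire, since $F'(\Psi)=\int_0^2e^{-t\Psi}(1-\chi_0(t))\,dt$. So Theorem 1 gives
$$S=\int_0^\infty e^{it\psi}a\,dt+B\,F(\Psi) \tag{15}$$
at those points of $\Omega\times\Omega$ near the diagonal of $X$ where $\operatorname{Re}\Psi>0$.

**Boundary values.** By (F1), the distribution kernel of $\mathsf S$ is the limit of $S(\Phi_sx,y)$ as $s\downarrow0$. Off the diagonal, this limit is real-analytic by the first part of Theorem 1.

Near the diagonal, $\operatorname{Re}\Psi(x,y)\ge0$ by hypothesis. Also $\partial_s\operatorname{Re}\Psi(\Phi_sx,y)>0$ at $s=0$, $x=y$, because the flow points inward. Hence $\operatorname{Re}\Psi(\Phi_sx,y)>0$ for small $s>0$, and (15) holds at $(\Phi_sx,y)$ by continuity.

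The differential of $y\mapsto\Psi(x,y)$ along $X$ does not vanish near the diagonal, since at $y=x$ it is $-\bar\partial\rho|_{TX}$. Pair (15) with a test function and integrate by parts repeatedly in $y$. The resulting integrand decays rapidly in $t$, uniformly in $s$, so we may let $s\downarrow0$. We obtain
$$\mathsf S(x,y)-\int_0^\infty e^{it\psi(x,y)}a(x,y;t)\,dt=B(x,y)\,F(\Psi(x,y)).$$
The right side is real-analytic. ∎
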